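\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\Fo}{{\mathfrak o}}
\newcommand{\RI}{{\mathrm I}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Kl}{{\mathrm{Kl}}}
\newcommand{\diag}{{\mathrm{diag}}}
\renewcommand{\Re}{{\mathrm{Re}}}
\renewcommand{\Im}{{\mathrm{Im}}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
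\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Voronoi Formula and a Determinant Identity]{The Voronoi Summation Formula for $\GL_n$ and a Determinant Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible cuspidal automorphic representation of $\GL_n$ over a number field. We give a short proof of the Voronoi summation formula for $\pi$, in the general form due to Ichino and Templier and reproved by Jiang and Li. The only global input is the classical theory of the twisted standard $L$-functions. The passage from multiplicative to additive twists is made one place at a time, where Shintani's formula turns it into a row reduction of an $n\times n$ determinant. No Rankin-Selberg theory, Kirillov model or $\pi$-Schwartz space is needed. The argument also gives the theorem of Jiang and Li that detects the zeros of $L_f(s,\pi)$ by the Godement-Jacquet kernels.
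\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-I}

\subsection{Standard $L$-functions}
Fix a number field $k$, with adele ring $\BA=\BA_\infty\times\BA_f$, and a non-trivial character $\psi$ of $k\bs\BA$. Write $\BA^1$ for the group of ideles of norm one. Let $\pi=\otimes_\nu\pi_\nu$ be an irreducible cuspidal automorphic representation of $\GL_n(\BA)$, with contragredient $\wt\pi$. We start from the following classical theorem (\cite[Theorem 13.8]{GJ72}, and \cite{Tat67} for $n=1$).

\begin{thm}[Godement-Jacquet]\label{thm:GJ}
Let $\chi$ be a unitary character of $k^\times\bs\BA^\times$. If $n=1$, assume that $\pi\chi$ is non-trivial on $\BA^1$. The complete Euler products $L(s,\pi\times\chi)$ and $L(s,\wt\pi\times\chi^{-1})$ converge absolutely for $\Re(s)$ large. They extend to entire functions that are bounded in vertical strips, and
\[
L(s,\pi\times\chi)=\epsilon(s,\pi\times\chi)\,L(1-s,\wt\pi\times\chi^{-1}).
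\]
\end{thm}

This theorem concerns multiplicative twists only. Our purpose is to pass from it, by a direct computation, to the two global theorems of D. Jiang and Z. Li in \cite{JLi23}: the Voronoi formula for additive twists and the duality of the Godement-Jacquet kernels.

\subsection{Voronoi summation formula}\label{ssec-VSF}
Assume that $n\geq2$. Over $\BQ$, the Voronoi formula for $\GL_n$ goes back to S. Miller and W. Schmid (\cite{MS06,MS11}) and to D. Goldfeld and X. Li (\cite{GL06}). The formula over a number field is due to A. Ichino and N. Templier (\cite{IT13}), and A. Corbett extended it in \cite{Cor21}. To state it, we need some local notation.

We call a continuous function $w$ on $k_\nu^\times$ {\bf moderate} if $w(x)=O_A(|x|^{-A})$ for every sufficiently large $A$ and if, when $\nu$ is finite, $w(x)=0$ for $|x|$ large. For such $w$ and a unitary character $\chi$ of $k_\nu^\times$, the integral
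\[
\CZ(s,w,\chi):=\int_{k_\nu^\times}w(x)\chi(x)|x|^{s-\frac{n-1}{2}}\ud^\times x
\]
converges absolutely for $\Re(s)$ large. Two moderate functions form a {\bf dual pair} $(w,\wt w)$ if, for every $\chi$, the function $\CZ(s,w,\chi)$ continues meromorphically to $\BC$ and
\begin{align}\label{dual}
\CZ(1-s,\wt w,\chi^{-1})=\chi(-1)^{n-1}\gamma(s,\pi_\nu\times\chi,\psi_\nu)\,\CZ(s,w,\chi)
\end{align}
for $\Re(s)$ sufficiently negative. Each $w\in\CC_c^\infty(k_\nu^\times)$ has exactly one dual function $\wt w$ (Lemma \ref{lem:dual}).

Let $S$ be a finite set of places containing the Archimedean ones, such that $\pi_\nu$ and $\psi_\nu$ are unramified outside $S$. For $\nu\notin S$, let $W_\nu$ and $\wt W_\nu$ be the unramified Whittaker functions of $(\pi_\nu,\psi_\nu)$ and $(\wt\pi_\nu,\psi_\nu^{-1})$ that take the value $1$ at $\RI_n$. For $x\in k_\nu^\times$, we abbreviate $W_\nu(\diag(x,\RI_{n-1}))$ to $W_\nu(x)$, and likewise for $\wt W_\nu$. For $x,\zeta\in k_\nu^\times$, the {\bf Kloosterman integral} is
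\begin{align}\label{Kl}
\Kl_\nu(x,\zeta):=|\zeta|^{n-2}\int_{k_\nu^{n-2}}\overline{\psi_\nu(u_{n-2})}\ \wt W_\nu\left(\tau\begin{pmatrix}\RI_{n-2}&u&0\\0&1&0\\0&0&1\end{pmatrix}\right)\ud u,
\qquad
\tau=\begin{pmatrix}0&-x\zeta^{-1}&0\\ \RI_{n-2}&0&0\\0&0&-\zeta\end{pmatrix}.
\end{align}
For $n=2$, this is to be read as $\psi_\nu(x\zeta^{-1})\wt W_\nu(\tau)$. The main theorem is the following (\cite[Theorem 1]{IT13}, \cite[Theorem 1.2]{JLi23}).

\begin{thm}[Voronoi Summation Formula]\label{thm:VSF}
Take $w_\nu\in\CC_c^\infty(k_\nu^\times)$ for each $\nu\in S$. Let $\zeta$ be an adele whose components in $S$ are zero, and put $R=\{\nu\colon|\zeta_\nu|>1\}$. Then
\[
\sum_{\alpha\in k^\times}\psi(\alpha\zeta)\prod_{\nu\notin S}W_\nu(\alpha)\prod_{\nu\in S}w_\nu(\alpha)
=\sum_{\alpha\in k^\times}\ \prod_{\nu\in R}\Kl_\nu(\alpha,\zeta_\nu)\prod_{\nu\notin R\cup S}\wt W_\nu(\alpha)\prod_{\nu\in S}\wt w_\nu(\alpha),
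\]
and both sums converge absolutely.
\end{thm}

\begin{rmk}
The factor $\chi(-1)^{n-1}$ in \eqref{dual} is as in \cite[Section 3.1]{Cor21}. It is not displayed in the arXiv version of \cite{JLi23}. Dropping it changes $\wt w(x)$ into $\wt w((-1)^{n-1}x)$, and one must then replace $\alpha$ by $(-1)^{n-1}\alpha$ in the Kloosterman integrals. For odd $n$ there is no difference.
\end{rmk}

The proof in \cite{IT13} works with a cusp form. It realizes the $w_\nu$ in Kirillov models, compares two unipotent periods, and identifies the local terms by the Rankin-Selberg functional equations of \cite{JPSS83,Jac09}. The proof in \cite{JLi23} starts instead from the $\pi$-Poisson summation formula of D. Jiang and Z. Luo (\cite{JLu23}), which rests on the Godement-Jacquet theory. It still needs \cite{JPSS83,Jac09} in order to compare $\pi$-Schwartz functions with Whittaker functions, a comparison revisited by Z. Shen and H. Wu in \cite{SW26}. It takes the calculation at $R$ from \cite{IT13}.

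The work closest to ours is that of E. M. K{\i}ral and F. Zhou (\cite{KZ16}), who also start from functional equations. Before their paper, this route had been followed for prime moduli (\cite{GL06}), while general moduli presented a combinatorial obstacle, noted in \cite{MS06,IT13}. They overcame it for $k=\BQ$ and level one, by means of the Hecke relations, a double Dirichlet series, and an inversion over a family of formulas with different moduli. We observe that the obstacle is confined to the places in $R$, where it amounts to the following statement.

\begin{thm}\label{thm:local}
If $\nu\notin S$ and $\zeta\in k_\nu$ satisfies $|\zeta|>1$, then $\psi_\nu(\zeta x)W_\nu(x)$ and $\Kl_\nu(x,\zeta)$ form a dual pair.
\end{thm}

Theorem \ref{thm:local} is not new as a statement: it follows from \cite{JPSS83} and \cite[Section 2.6]{IT13}. Our contribution is an elementary proof. Column operations reduce $\Kl_\nu$ to values of $\wt W_\nu$ on the diagonal. Then the two sides of \eqref{dual} become either products of Gauss sums or determinants that differ by row operations.

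Theorem \ref{thm:VSF} follows by Mellin inversion, as in the converse theorems of Hecke and of Jacquet and Langlands (\cite[Section 11]{JL70}). Besides Theorem \ref{thm:GJ}, the whole proof uses only Shintani's formula and the basic properties of local factors listed in Section \ref{sec-LF}.

\subsection{Godement-Jacquet kernels}\label{ssec-GJK}
Here we allow $n\geq1$. Let the subscript $f$ indicate a product over the finite places, and write
\[
L_f(s,\pi)=\sum_r a_r r^{-s},\qquad \epsilon_f(1-s,\pi,\psi)L_f(s,\wt\pi)=\sum_r a_r^*r^{-s},
\]
where $r$ runs over positive rational numbers with bounded denominators. The {\bf Godement-Jacquet kernel} and its {\bf dual kernel} are the functions on $\BA_\infty^\times$ given by
\[
H_{\pi,s}(x)=|x|^{s-\frac12}\sum_{r<|x|}a_rr^{-s},\qquad K_{\pi,s}(x)=|x|^{s-\frac12}\sum_{r<|x|}a_r^*r^{-s}.
\]
In \cite[Section 6]{JLi23} they are introduced as truncated integrals over $\BA_f^\times$ of functions whose Mellin transforms are the two series above. Grouping the ideles by their norm gives these sums.

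The $\pi_\infty$-Fourier transform $\CF$ of \cite{JLu23} is characterized on $\CC_c^\infty(\BA_\infty^\times)$ by the local functional equation, and we take this as its definition. In our notation,
\begin{align}\label{FT}
\CF\big(|\cdot|^{1-\frac n2}w\big)(x)=|x|^{1-\frac n2}\,\wt w\big((-1)^{n-1}x\big).
\end{align}
As in \cite{JLi23}, the distribution $\CF(K_{\pi,s})$ is $\phi\mapsto\int_{\BA_\infty^\times}K_{\pi,s}(x)\CF(\phi)(x)\ud^\times x$.

\begin{thm}\label{thm:HK}
If $n=1$, assume that $\pi$ is non-trivial on $\BA^1$. For every $s\in\BC$,
\[
H_{\pi,s}+\CF(K_{\pi,1-s})=L_f(s,\pi)\,|\cdot|^{s-\frac12}
\]
as distributions on $\BA_\infty^\times$. Hence $H_{\pi,s}=-\CF(K_{\pi,1-s})$ if and only if $L_f(s,\pi)=0$.
\end{thm}

The last assertion is \cite[Theorem 1.5]{JLi23}. The assumption for $n=1$ is implicit there, since $L(s,\pi)$ is taken to be entire. Without it, the kernels need polar terms, as in the theorem of L. Clozel (\cite[Theorem 1.1]{Clo22}) that served as the model for \cite{JLi23}. The local results of \cite{JLi23} on Bessel functions are neither used nor treated here.

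\subsection{Organization of the paper}
Section \ref{sec-LF} collects the local facts that we quote and constructs the dual functions. Theorem \ref{thm:local} is proved in Section \ref{sec-Kl}, Theorem \ref{thm:VSF} in Section \ref{sec-VSF}, and Theorem \ref{thm:HK} in Section \ref{sec-GJK}.

\section{Local Factors and Dual Functions}\label{sec-LF}

In this section and the next, we put $F=k_\nu$ and drop the index $\nu$. For non-Archimedean $F$, the symbols $\Fo$, $\varpi$, $v$ and $q$ denote the ring of integers, a uniformizer, the valuation and the order of the residue field.

\subsection{Local factors}
We use the following facts from \cite{GJ72,Jac79}. One has
\[
\gamma(s,\pi\times\chi,\psi)=\epsilon(s,\pi\times\chi,\psi)\,\frac{L(1-s,\wt\pi\times\chi^{-1})}{L(s,\pi\times\chi)}.
\]
For non-Archimedean $F$, the function $L(s,\pi\times\chi)^{-1}$ is a polynomial in $q^{-s}$. The $\epsilon$-factor is a monomial in $q^{-s}$, equal to $1$ if $\pi,\chi,\psi$ are unramified. For Archimedean $F$, the $L$-factor is an exponential times a product of translates of $\Gamma(s/2)$ and $\Gamma(s)$.

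If $F$ is Archimedean or $\pi$ is unramified, then $\pi$ is a constituent of a representation induced from quasi-characters $\mu_1,\dots,\mu_n$ of $F^\times$, and
\begin{align}\label{mult}
\gamma(s,\pi\times\chi,\psi)=\prod_{j=1}^n\gamma(s,\mu_j\chi,\psi),
\end{align}
where the factors on the right are those of Tate.

\subsection{Unramified Whittaker functions}\label{ssec-W}
Suppose that $\pi$ and $\psi$ are unramified. Let $\beta=(\beta_1,\dots,\beta_n)$, with $\beta_j=\mu_j(\varpi)^{-1}$, be the Satake parameter of $\wt\pi$. For functions $f_1,\dots,f_n$ of a variable $t$, put
\[
[f_1,\dots,f_n]:=\frac{\det\big(f_i(\beta_j)\big)_{i,j}}{\det\big(\beta_j^{\,n-i}\big)_{i,j}}.
\]
If the $f_i$ are Laurent polynomials, this is a Laurent polynomial in $\beta$, so it makes sense even when some $\beta_j$ coincide. For $\lambda\in\BZ^n$, define the Schur function by
\[
s_\lambda(\beta):=[t^{\lambda_1+n-1},t^{\lambda_2+n-2},\dots,t^{\lambda_n}]\quad\text{if }\lambda_1\geq\dots\geq\lambda_n,\qquad s_\lambda(\beta):=0\quad\text{otherwise}.
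\]
Shintani's formula (\cite{Shi76}) states that
\begin{align}\label{Shi}
\wt W\big(\diag(d_1,\dots,d_n)\big)=s_\lambda(\beta)\prod_{i=1}^n|d_i|^{\frac{n+1}{2}-i},\qquad\lambda_i=v(d_i).
\end{align}
The same formula holds for $W$, with $\beta^{-1}$ in place of $\beta$. In particular,
\begin{align}\label{Wh}
W(x)=|x|^{\frac{n-1}{2}}h_{v(x)},\qquad\text{where}\quad\sum_{l\in\BZ}h_lX^l=\prod_{j=1}^n(1-\beta_j^{-1}X)^{-1}.
\end{align}
For $n=1$, we define $W$ by \eqref{Wh}, and $\wt W$ in the same way. For $n\geq2$, reversing the rows of the determinants gives $s_{(0,\dots,0,-l)}(\beta)=s_{(l,0,\dots,0)}(\beta^{-1})=h_l$, and hence
\begin{align}\label{sh}
s_{(-c,\dots,-c,-c-l)}(\beta)=(\beta_1\cdots\beta_n)^{-c}\,h_l\qquad(c,l\in\BZ).
\end{align}

Give $\Fo^\times$ volume one. By \eqref{Wh}, the integrals $\CZ(s,W,\chi)$ and $\CZ(s,\wt W,\chi^{-1})$ equal $L(s,\pi\times\chi)$ and $L(s,\wt\pi\times\chi^{-1})$ if $\chi$ is unramified, and they vanish otherwise. Thus $(W,\wt W)$ is a dual pair.

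The global representation is unitary up to a twist, so $|\beta_j|^{\pm1}\leq q^B$ with $B$ independent of the place. This gives $|h_l|\leq(nq^B)^l$. Hence, for all $A$ beyond a bound independent of the place,
\begin{align}\label{bound}
|W(x)|,\ |\wt W(x)|\leq|x|^{-A}\,1_\Fo(x).
\end{align}

\subsection{Dual functions}
The next lemma is known (\cite[Lemma 5.2]{IT13}). We include a proof that involves no Whittaker model.

\begin{lem}\label{lem:dual}
Every $w\in\CC_c^\infty(F^\times)$ belongs to a unique dual pair $(w,\wt w)$.
\end{lem}

\begin{proof}
Uniqueness is the injectivity of the Fourier transform on $L^1(F^\times)$. For existence, we apply Mellin inversion to the right-hand side of \eqref{dual} on a line $\Re(s)=-\sigma$, with $\sigma$ large.

For non-Archimedean $F$, that side vanishes for all but finitely many restrictions $\chi|_{\Fo^\times}$, and it is rational in $q^s$. Its expansion in powers of $q^s$ has finitely many negative powers, and its coefficients grow at most geometrically. So $\wt w$ is moderate.

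For Archimedean $F$, it suffices to consider $\chi(x)=(x/\sqrt{x\bar x})^l$ with $l\in\BZ$. By \eqref{mult}, the $\gamma$-factor is holomorphic in a left half-plane independent of $l$. By Stirling's formula, it grows at most polynomially in $(\Im(s),l)$ on vertical strips in this half-plane, whereas $\CZ(s,w,\chi)$ decreases rapidly. The inversion formula therefore converges absolutely and does not depend on $\sigma$. It gives $\wt w(x)=O_\sigma(|x|^{\frac{n-3}{2}-\sigma})$ for all large $\sigma$.
\end{proof}

With one variable $s_\nu$ for each Archimedean place, the same argument defines $\wt w$ for $w\in\CC_c^\infty(\BA_\infty^\times)$, with bounds that depend continuously on $w$. This is the function in \eqref{FT}.

\section{Harmonic Analysis of the Kloosterman Integral}\label{sec-Kl}

Assume that $n\geq2$, that $\pi$ and $\psi$ are unramified, and that $m:=-v(\zeta)\geq1$. The measure $\ud x$ gives $\Fo$ volume one. Since \eqref{dual} is unaffected by scaling the multiplicative measure, we take $\ud^\times x=\ud x/|x|$ in this section. For $z\in F$, put
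\[
z^*:=z\quad\text{if }|z|>1,\qquad z^*:=1\quad\text{if }|z|\leq1.
\]

\subsection{Reduction to the diagonal}
The following is a form of the expansion of $\Kl$ into hyper-Kloosterman sums (\cite[Section 6]{IT13}, \cite[Section 3.2]{Cor21}).

\begin{lem}\label{lem:Kl}
The integral \eqref{Kl} converges absolutely and is a moderate function of $x$. It is given by
\begin{align}\label{Kl2}
\Kl(x,\zeta)=|x|^{\frac{n-3}{2}}\int_{F^{n-2}}\psi(z_1+\dots+z_{n-1})\,s_\lambda(\beta)\,|z_1|\ud z_2\cdots\ud z_{n-1},
\end{align}
where $z_1$ is defined by $z_1z_2^*\cdots z_{n-1}^*\zeta=(-1)^nx$, and $\lambda=(v(z_1),v(z_2^*),\dots,v(z_{n-1}^*),-m)$.
\end{lem}

\begin{proof}
For a column $y\in F^r$, let $M(y)$ be the matrix $\RI_r$ with its first column replaced by $y$. Since $\wt W$ is right $\GL_n(\Fo)$-invariant, it is unchanged by invertible column operations over $\Fo$. In the argument of $\wt W$ in \eqref{Kl}, move column $n-1$ to the front, and change its sign and that of the last column. This gives, also for $n=2$,
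\[
\Kl(x,\zeta)=|\zeta|^{n-2}\int_{F^{n-2}}\psi(y_{n-1})\,\wt W\big(\diag(M(y),\zeta)\big)\ud y_2\cdots\ud y_{n-1},\qquad y_1=x\zeta^{-1}.
\]

We claim that for $2\leq r\leq n-1$, for $(y',z)\in F^{r-1}\times F$ with $y_1'\neq0$, and for a diagonal $d\in\GL_{n-r}(F)$,
\begin{align}\label{step}
\wt W\big(\diag(M(y',z),d)\big)=\psi(y''_{r-1})\,\wt W\big(\diag(M(y''),z^*,d)\big),\qquad y'':=-y'/z^*.
\end{align}
Let $C_1$ and $C_r$ be the first and last columns of $M(y',z)$. Adding $(z^*-z)C_r$ to $C_1$, we may replace $z$ by $z^*$. Next replace $(C_1,C_r)$ by $(C_r-C_1/z^*,C_1)$. Both operations are invertible over $\Fo$, and they produce
\[
\begin{pmatrix}M(y'')&y'\\0&z^*\end{pmatrix}
=\begin{pmatrix}\RI_{r-1}&-y''\\0&1\end{pmatrix}\begin{pmatrix}M(y'')&0\\0&z^*\end{pmatrix}.
\]
The unipotent factor contributes $\psi^{-1}(-y''_{r-1})$, which proves \eqref{step}.

Apply \eqref{step} for $r=n-1,\dots,2$ in turn, and call the last coordinate at each stage $z_r$. The substitution $y'=-z_r^*y''$ affects $r-2$ variables of integration, so its Jacobian is $|z_r^*|^{r-2}$. We arrive at
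\[
\Kl(x,\zeta)=\int_{F^{n-2}}\psi(z_1+\dots+z_{n-1})\,\wt W\big(\diag(d_1,\dots,d_n)\big)\prod_{i=2}^n|d_i|^{i-2}\ud z_2\cdots\ud z_{n-1},
\]
where $(d_1,\dots,d_n)=(z_1,z_2^*,\dots,z_{n-1}^*,\zeta)$. Now \eqref{Shi} gives \eqref{Kl2}.

The integrand vanishes unless all $\lambda_i\geq-m$. Hence the $z_i$ are bounded, the integrals above converge absolutely, and $\Kl(x,\zeta)=0$ for $v(x)<-nm$. Finally, \eqref{Kl2} is locally constant in $x$, and $s_\lambda(\beta)$ grows at most geometrically in $\lambda_1$. Thus $\Kl(\cdot,\zeta)$ is moderate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Put $w(x)=\psi(\zeta x)W(x)$ and $\eta=\chi|\cdot|^s$. For $l\in\BZ$, consider the Gauss sums
\[
g(l)=\int_{v(z)=l}\psi(z)\eta(z)^{-1}\ud z,\qquad g'(l)=\int_{v(z)=l}\psi(z)\eta(z)\ud^\times z,\qquad g^*(l)=\int_{v(z^*)=l}\psi(z)\eta(z^*)^{-1}\ud z.
\]
Note that $g^*(l)=g(l)$ for $l<0$, that $g^*(0)=1$, and that $g^*(l)=0$ for $l>0$. By \eqref{Wh} and the substitution $z=\zeta x$, for $\Re(s)$ large we have
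\[
\CZ(s,w,\chi)=\eta(\zeta)^{-1}\CI,\qquad\CI:=\sum_lg'(l)\,h_{l+m}.
\]
By \eqref{Kl2}, with $z_1$ as the variable in place of $x$, for $\Re(s)$ sufficiently negative we have
\[
\CZ(1-s,\Kl(\cdot,\zeta),\chi^{-1})=\chi(-1)^n\eta(\zeta)^{-1}\CJ,\qquad
\CJ:=\sum_{\lambda\colon\lambda_n=-m}g(\lambda_1)\,g^*(\lambda_2)\cdots g^*(\lambda_{n-1})\,s_\lambda(\beta).
\]
So we must prove that, after continuation in $s$,
\begin{align}\label{goal}
\CJ=\chi(-1)\,\gamma(s,\pi\times\chi,\psi)\,\CI.
\end{align}

\smallskip\noindent{\bf Case 1: $\chi$ is ramified.}
Let $c\geq1$ be its conductor exponent. By Tate's local theory (\cite[Section 2.5]{Tat67}), both $g(l)$ and $g'(l)$ vanish for $l\neq-c$. Moreover, $G:=g(-c)$ equals $\gamma(s,\chi,\psi)$, and $g'(-c)=\gamma(1-s,\chi^{-1},\psi)=\chi(-1)G^{-1}$. The same formula for $\mu_j\chi$ gives $\gamma(s,\mu_j\chi,\psi)=\beta_j^{-c}G$. Hence
\[
\gamma(s,\pi\times\chi,\psi)=(\beta_1\cdots\beta_n)^{-c}G^n,\qquad\CI=\chi(-1)G^{-1}h_{m-c}.
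\]
A non-zero term of $\CJ$ has $\lambda_1=-c$. Since $\lambda$ is non-increasing, all the $\lambda_i$ are negative, and so $\lambda_2=\dots=\lambda_{n-1}=-c$. By \eqref{sh},
\[
\CJ=G^{n-1}(\beta_1\cdots\beta_n)^{-c}h_{m-c},
\]
which proves \eqref{goal}.

\smallskip\noindent{\bf Case 2: $\chi$ is unramified.}
Put $X=\eta(\varpi)$ and
\[
P(t)=1-\frac Xt,\qquad Q(t)=1-\frac t{qX}.
\]
Then $\prod_jP(\beta_j)=L(s,\pi\times\chi)^{-1}$ and $\prod_jQ(\beta_j)=L(1-s,\wt\pi\times\chi^{-1})^{-1}$. The sums $g(l)$ and $g'(l)$ vanish for $l<-1$, and
\[
g(-1)=-X,\quad g'(-1)=-(qX)^{-1},\qquad g(l)=(1-q^{-1})(qX)^{-l},\quad g'(l)=(1-q^{-1})X^l\quad(l\geq0).
\]
Summing the geometric series, we find
\begin{align}\label{gen}
\sum_lg(l)t^l=\frac PQ,\qquad\sum_lg^*(l)t^l=P,\qquad\sum_lg'(l)t^{-l}=\frac QP.
\end{align}

The $\lambda$ that occur in $\CJ$ have $\lambda_1\geq-1$, $\lambda_2,\dots,\lambda_{n-1}\in\{0,-1\}$ and $\lambda_n\leq-1$. If such a $\lambda$ fails to be non-increasing, then $(\lambda_i,\lambda_{i+1})=(-1,0)$ for some $i$, and $[t^{\lambda_1+n-1},\dots,t^{\lambda_n}]$ has two equal rows. Hence this bracket equals $s_\lambda(\beta)$ in every term of $\CJ$. In $\CI$ we have $l+m\geq0$, so $h_{l+m}=[t^{n-1},\dots,t,t^{-l-m}]$ by \eqref{sh}.

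Suppose first that the $\beta_j$ are distinct. By multilinearity and \eqref{gen},
\[
\CJ=[\,t^{n-1}P/Q,\ t^{n-2}P,\ \dots,\ tP,\ t^{-m}\,],\qquad
\CI=[\,t^{n-1},\ t^{n-2},\ \dots,\ t,\ t^{-m}Q/P\,].
\]
Multiply the $j$-th column by $Q(\beta_j)$ in the first determinant and by $P(\beta_j)$ in the second:
\begin{align*}
\CJ/L(1-s,\wt\pi\times\chi^{-1})&=[\,t^{n-1}P,\ t^{n-2}PQ,\ \dots,\ tPQ,\ t^{-m}Q\,],\\
\CI/L(s,\pi\times\chi)&=[\,t^{n-1}P,\ t^{n-2}P,\ \dots,\ tP,\ t^{-m}Q\,].
\end{align*}
The series $\CI$ and $\CJ$ converge locally uniformly in $\beta$, so these two formulas hold for all $\beta$ by continuity. Since $t^iPQ=t^iP-(qX)^{-1}t^{i+1}P$, the first determinant arises from the second by subtracting from each of the rows $2,\dots,n-1$ a multiple of the row above it. The two are therefore equal. This is \eqref{goal}, because $\chi(-1)$ and the $\epsilon$-factor are $1$. \qed

\section{A Short Proof of the Voronoi Summation Formula}\label{sec-VSF}

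\subsection{Theta inversion}
We return to the global setting, with $n\geq1$, and give every $\Fo_\nu^\times$ volume one. Suppose that we have a dual pair $(w_\nu,\wt w_\nu)$ at each place, such that:
\begin{itemize}
\item[(a)] $(w_\nu,\wt w_\nu)=(W_\nu,\wt W_\nu)$ for almost all $\nu$;
\item[(b)] for Archimedean $\nu$, the function $w_\nu$ lies in $\CC_c^\infty(k_\nu^\times)$;
\item[(c)] for finite $\nu$, each quotient $\CZ(s,w_\nu,\chi_\nu)/L(s,\pi_\nu\times\chi_\nu)$ lies in $\BC[q_\nu^s,q_\nu^{-s}]$.
\end{itemize}
Put $w=\prod_\nu w_\nu$ and $\wt w=\prod_\nu\wt w_\nu$. By moderation and \eqref{bound}, there is a compact set $\Omega\subset\BA_f$ such that, for $A$ large and every $N$,
\begin{align}\label{gauge}
|w(x)|,\ |\wt w(x)|\ \ll\ |x|^{-A}\,1_\Omega(x_f)\prod_{\nu\mid\infty}(1+|x_\nu|)^{-N}.
\end{align}
When $x$ stays in a compact subset of $\BA^\times$, the $\alpha\in k$ with $\alpha x_f\in\Omega$ lie in a fixed lattice of $\BA_\infty$. Hence
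\[
\Theta(x,w):=|x|^{1-\frac n2}\sum_{\alpha\in k^\times}w(\alpha x)
\]
converges absolutely and locally uniformly, to a continuous function on $k^\times\bs\BA^\times$. By \eqref{gauge} again, the global integral $\CZ(s,w,\chi)=\prod_\nu\CZ(s,w_\nu,\chi_\nu)$ converges absolutely for $\Re(s)$ large. Both statements hold for $\wt w$ as well.

Fix a splitting $\BA^\times=\BR_+^\times\times\BA^1$ of the norm, with compatible measures. Extend the characters $\chi$ of the compact group $k^\times\bs\BA^1$ trivially to $\BR_+^\times$. For $u\in\BR$, put
\[
f_\chi(u)=\int_{k^\times\bs\BA^1}\Theta(e^ua,w)\chi(a)\ud a,\qquad
\wt f_\chi(u)=\int_{k^\times\bs\BA^1}\Theta(e^{-u}a^{-1},\wt w)\chi(a)\ud a.
\]
The following is the case of the $\pi$-Poisson formula of \cite{JLu23} that we need. We prove it by Hecke's contour shift.

\begin{prp}\label{prp:theta}
If Theorem \ref{thm:GJ} applies to $\chi$, then $f_\chi=\wt f_\chi$. In particular, for $n\geq2$ we have $\Theta(x,w)=\Theta(x^{-1},\wt w)$ for all $x\in\BA^\times$.
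\end{prp}

\begin{proof}
The functions $\rho_\nu(s)=\CZ(s,w_\nu,\chi_\nu)/L(s,\pi_\nu\times\chi_\nu)$ are entire, and almost all of them equal $1$. Put
\[
E(s)=L(s,\pi\times\chi)\prod_\nu\rho_\nu(s).
\]
By Theorem \ref{thm:GJ}, conditions (b) and (c), and Stirling's formula, $E$ is entire and is $O(e^{C|\Im(s)|})$ in each vertical strip. For $\Re(s)$ large, $E(s)=\CZ(s,w,\chi)$. For $\Re(s)$ sufficiently negative, multiply \eqref{dual} over all places and use $\prod_\nu\chi_\nu(-1)=1$ to get
\[
\CZ(1-s,\wt w,\chi^{-1})=\epsilon(s,\pi\times\chi)L(1-s,\wt\pi\times\chi^{-1})\prod_\nu\rho_\nu(s)=E(s).
\]
Unfolding, we see that $E(\frac12+s)$ equals $\int_\BR f_\chi(u)e^{su}\ud u$ in a right half-plane and $\int_\BR\wt f_\chi(u)e^{su}\ud u$ in a left half-plane, with absolute convergence.

For $\delta>0$ and $u\in\BR$, the integral
\[
\frac1{2\pi i}\int_{\Re(s)=\sigma}E(\tfrac12+s)\,e^{\delta s^2-su}\ud s
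\]
is independent of $\sigma$ by Cauchy's theorem. For $\sigma$ large, Fubini's theorem identifies it with the convolution of $f_\chi$ and the Gaussian $(4\pi\delta)^{-1/2}e^{-u^2/4\delta}$. For $\sigma$ sufficiently negative, it is the convolution of $\wt f_\chi$ and the same Gaussian. Both $f_\chi$ and $\wt f_\chi$ are continuous, and each is integrable against an exponential. Letting $\delta\to0$ therefore gives $f_\chi(u)=\wt f_\chi(u)$.

If $n\geq2$, this holds for every $\chi$. A continuous function on $k^\times\bs\BA^1$ is determined by its Fourier coefficients, so the last assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:VSF}}
For $\nu\in S$, take the given $w_\nu$ and its dual. For $\nu\notin S$, take $w_\nu(x)=\psi_\nu(\zeta_\nu x)W_\nu(x)$.

If $\nu\notin R\cup S$, then $w_\nu=W_\nu$, because $W_\nu$ is supported in $\Fo_\nu$. Its dual is $\wt W_\nu$. If $\nu\in R$, the dual is $\Kl_\nu(\cdot,\zeta_\nu)$ by Theorem \ref{thm:local}.

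Conditions (a) and (b) are clear. Condition (c) holds because $\CC_c^\infty(k_\nu^\times)$ contains $w_\nu$ for $\nu\in S$ and $w_\nu-W_\nu$ for $\nu\notin S$. The identity $\Theta(1,w)=\Theta(1,\wt w)$ of Proposition \ref{prp:theta} is the required formula. \qed

\section{Duality of the Godement-Jacquet Kernels}\label{sec-GJK}

As in \cite{Clo22,JLi23}, we cut the global zeta integral at $|x|=1$.

\begin{proof}[Proof of Theorem \ref{thm:HK}]
The function $K_{\pi,1-s}$ vanishes for small $|x|$ and grows at most polynomially in $|x|$. By the bounds following Lemma \ref{lem:dual}, $\CF(K_{\pi,1-s})$ is therefore a distribution. So it suffices to test the identity on products $\phi=\prod_{\nu\mid\infty}\phi_\nu$, which span a dense subspace of $\CC_c^\infty(\BA_\infty^\times)$.

For Archimedean $\nu$, put $w_\nu=|\cdot|^{\frac n2-1}\phi_\nu$. For finite $\nu$, let $w_\nu$ and $\wt w_\nu$ be the $\Fo_\nu^\times$-invariant moderate functions with
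\[
\CZ(s,w_\nu,1)=L(s,\pi_\nu),\qquad\CZ(s,\wt w_\nu,1)=\epsilon(1-s,\pi_\nu,\psi_\nu)L(s,\wt\pi_\nu).
\]
They form a dual pair: an unramified $\chi_\nu$ only translates $s$, and for a ramified $\chi_\nu$ both sides of \eqref{dual} vanish. Conditions (a)--(c) hold, so $f_1=\wt f_1$ by Proposition \ref{prp:theta}.

For $\Re(s)$ large, write $\CZ(s,w,1)=\int_\BR f_1(u)e^{(s-\frac12)u}\ud u$, and replace $f_1$ by $\wt f_1$ on $u<0$. This gives
\[
L_f(s,\pi)\int_{\BA_\infty^\times}\phi(x)|x|^{s-\frac12}\ud^\times x
=\int_{|x|>1}w(x)|x|^{s-\frac{n-1}{2}}\ud^\times x+\int_{|x|>1}\wt w(x)|x|^{1-s-\frac{n-1}{2}}\ud^\times x.
\]
Each integral on the right converges absolutely in a half-plane, and hence for all $s$, since $|x|>1$. Both sides are entire, so the identity holds for all $s\in\BC$.

On the right, integrate first over $x_f$. The set $|x_f|=r^{-1}$ contributes $a_rr^{-s}$ to the first integral and $a_r^*r^{s-1}$ to the second, and the condition $|x|>1$ becomes $r<|x_\infty|$. By \eqref{FT}, and because $K_{\pi,1-s}(x)$ depends only on $|x|$, the right-hand side equals
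\[
\int_{\BA_\infty^\times}H_{\pi,s}(x)\phi(x)\ud^\times x+\int_{\BA_\infty^\times}K_{\pi,1-s}(x)\CF(\phi)(x)\ud^\times x.
\]
This is the asserted identity. The last statement follows since $|\cdot|^{s-\frac12}$ is a non-zero distribution.
\end{proof}

\begin{thebibliography}{JPSS83}

\bibitem[Clo22]{Clo22}
L. Clozel and P. Sarnak, \emph{A universal lower bound for certain quadratic integrals of automorphic $L$-functions}, arXiv:2203.12475.

\bibitem[Cor21]{Cor21}
A. Corbett, \emph{Vorono\"{\i} summation for $\GL_n$: collusion between level and modulus}, Amer. J. Math. 143 (2021); arXiv:1807.00716.

\bibitem[GJ72]{GJ72}
R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[GL06]{GL06}
D. Goldfeld and X. Li, \emph{Voronoi formulas on $\GL(n)$}, Int. Math. Res. Not. (2006), Art. ID 86295.

\bibitem[IT13]{IT13}
A. Ichino and N. Templier, \emph{On the Vorono\u{\i} formula for $\GL(n)$}, Amer. J. Math. 135 (2013), 65--101.

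\bibitem[Jac79]{Jac79}
H. Jacquet, \emph{Principal $L$-functions of the linear group}, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 63--86.

\bibitem[Jac09]{Jac09}
H. Jacquet, \emph{Archimedean Rankin-Selberg integrals}, Contemp. Math. 489, Amer. Math. Soc., 2009, 57--172.

\bibitem[JL70]{JL70}
H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[JPSS83]{JPSS83}
H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin-Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem[JLi23]{JLi23}
D. Jiang and Z. Li, \emph{The Voronoi summation formula for $\GL_n$ and the Godement-Jacquet kernels}, arXiv:2306.02554.

\bibitem[JLu23]{JLu23}
D. Jiang and Z. Luo, \emph{Certain Fourier operators and their associated Poisson summation formulae on $\GL_1$}, Pacific J. Math. 326 (2023), 301--372.

\bibitem[KZ16]{KZ16}
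E. M. K{\i}ral and F. Zhou, \emph{The Voronoi formula and double Dirichlet series}, Algebra Number Theory 10 (2016), no. 10; arXiv:1508.01985.

\bibitem[MS06]{MS06}
S. D. Miller and W. Schmid, \emph{Automorphic distributions, $L$-functions, and Voronoi summation for $\GL(3)$}, Ann. of Math. 164 (2006), 423--488.

\bibitem[MS11]{MS11}
S. D. Miller and W. Schmid, \emph{A general Voronoi summation formula for $\GL(n,\BZ)$}, Adv. Lect. Math. 18, Int. Press, 2011; arXiv:0912.1065.

\bibitem[SW26]{SW26}
Z. Shen and H. Wu, \emph{Voronoi-Hankel transforms}, with an appendix by D. Jiang, Z. Luo, Z. Shen and H. Wu, arXiv:2606.04336.

\bibitem[Shi76]{Shi76}
T. Shintani, \emph{On an explicit formula for class-$1$ ``Whittaker functions'' on $\GL_n$ over $\mathfrak P$-adic fields}, Proc. Japan Acad. 52 (1976), 180--182.

\bibitem[Tat67]{Tat67}
J. Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 305--347.

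\end{thebibliography}

\end{document}
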